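\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\Drel}{\mathrel{\mathcal D}}
\newcommand{\Lrel}{\mathrel{\mathcal L}}
\newcommand{\Rrel}{\mathrel{\mathcal R}}

\begin{document}

\title{A Short Proof of the Distributivity Criterion for Symmetric Skew Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Kinyon, Leech and Pita Costa, a symmetric skew lattice is distributive exactly when its maximal lattice image and its totally preordered subalgebras are distributive. A short proof is given, which also covers the upper and lower symmetric versions. It rests on an inequality in the natural partial order, and it yields Spinks' Theorem as a corollary. The same inequality is then applied to two criteria in which symmetry is not assumed.
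\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Every lattice satisfies $(x\wedge y)\vee(x\wedge z)\leq x\wedge(y\vee z)$, for the simple reason that $y$ and $z$ both lie below $y\vee z$. The lattice is distributive when this inequality is always an equality. We show that the same reasoning, with one adjustment, proves a basic theorem on noncommutative lattices.

A \emph{skew lattice} $\mathbf S=(S;\wedge,\vee)$ has two associative, idempotent operations related by
\begin{equation}\label{abs}
x\wedge(x\vee y)=(y\vee x)\wedge x=x=x\vee(x\wedge y)=(y\wedge x)\vee x.
\end{equation}
It is called \emph{$\wedge$-distributive}, \emph{$\vee$-distributive} or \emph{distributive} according as it satisfies the first, the second or both of
\begin{align}
x\wedge(y\vee z)\wedge x&=(x\wedge y\wedge x)\vee(x\wedge z\wedge x),\label{MD}\\
x\vee(y\wedge z)\vee x&=(x\vee y\vee x)\wedge(x\vee z\vee x).\label{JD}
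\end{align}
It is \emph{upper symmetric} if $x\wedge y=y\wedge x$ implies $x\vee y=y\vee x$, \emph{lower symmetric} if the reverse implication holds, and \emph{symmetric} if both do. Spinks \cite{Sp00} found by computer that \eqref{MD} and \eqref{JD}, independent in general, are equivalent under symmetry. A proof by hand is due to Cvetko-Vah \cite{Ka06}.

Distributivity has two evident consequences. A skew lattice is \emph{quasi-distributive} if its maximal lattice image is distributive, and \emph{linearly distributive} if each subalgebra on which the natural preorder \eqref{pre} is total is distributive. The two conditions together do not suffice for distributivity. Kinyon, Leech and Pita Costa \cite[Theorem 5.8]{KLP} proved, however, that \emph{they are equivalent to \eqref{MD} under upper symmetry, to \eqref{JD} under lower symmetry, and hence to distributivity under symmetry}.

The proof in \cite{KLP} converts each of the three hypotheses into a three-variable identity (Theorem 3.6, Lemma 5.5 and Proposition 5.7 there) and then combines the identities (Theorem 5.6). The hardest conversion is that of upper symmetry, an equational derivation in five stages. Spinks' Theorem is also invoked, for totally preordered subalgebras. The account in Leech's monograph \cite[Section 5.5]{Le20}, which records that the result was first obtained with Prover9, passes through the same identities.

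Our proof needs neither these identities nor Spinks' Theorem. We aim instead at the \emph{distributive inequality}
\begin{equation}\label{DI}
(x\wedge y\wedge x)\vee(x\wedge z\wedge x)\leq x\wedge(y\vee z)\wedge x
\end{equation}
in the natural partial order. In the left-handed case, to which the problem reduces, $z$ lies below $y\vee z$ but $y$ need not. The adjustment is to replace $y$ by
\[
w=(y\wedge x)\vee(z\wedge y\wedge x).
\]
One use of upper symmetry puts $w$ below $y\vee z$, and one use of linear distributivity shows that the replacement leaves the left side of \eqref{DI} unchanged. Quasi-distributivity then turns \eqref{DI} into an equality.

Section \ref{background} collects the background, of which only Leech's two decomposition theorems are taken without proof. Section \ref{symmetric} proves the main result, Theorem \ref{main}. Section \ref{without}, on which that proof does not depend, uses \eqref{DI} to obtain the general criterion \cite[Theorem 5.6]{KLP} and the criterion for simply cancellative skew lattices, which is stated in \cite[Theorem 5.9]{KLP} on the strength of a Prover9 computation. Statements in \cite{KLP} are numbered as in its arXiv version.

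\section{Background}\label{background}

Everything in this section is standard; see \cite{Le89} or \cite{Le20}. By \eqref{abs}, $x\wedge y=x$ is equivalent to $x\vee y=y$, and $x\wedge y=y$ is equivalent to $x\vee y=x$. The \emph{natural preorder} and the \emph{natural partial order} are given by
\begin{align}
x\preceq y\quad&\Leftrightarrow\quad x\wedge y\wedge x=x\quad\Leftrightarrow\quad y\vee x\vee y=y,\label{pre}\\
x\leq y\quad&\Leftrightarrow\quad x\wedge y=x=y\wedge x\quad\Leftrightarrow\quad x\vee y=y=y\vee x.\label{po}
\end{align}
Write $x\Drel y$ if $x\preceq y\preceq x$. The \emph{First Decomposition Theorem} \cite[Theorem 1.7]{Le89} says that \emph{$\DD$ is a congruence and $\mathbf S/\DD$ is the maximal lattice image of $\mathbf S$}. Thus $x\preceq y$ exactly when $\DD_x\leq\DD_y$ in $\mathbf S/\DD$, and the union of any chain of $\DD$-classes is a totally preordered subalgebra.

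We use three simple facts about $\leq$:
\begin{gather}
x\leq y\ \text{ and }\ x\Drel y\quad\text{imply}\quad x=y;\label{anti}\\
y,z\leq x\ \text{ implies }\ y\vee z\leq x,\qquad\text{and}\qquad x\leq y,z\ \text{ implies }\ x\leq y\wedge z;\label{bounds}\\
m\leq x,y\ \text{ and }\ m\Drel x\wedge y\quad\text{imply}\quad x\wedge y=m=y\wedge x.\label{comm}
\end{gather}
In \eqref{anti} one has $y=y\wedge x\wedge y=x$. Statement \eqref{bounds} is immediate from \eqref{po}, and \eqref{comm} follows from the other two.

A skew lattice is \emph{left-handed} if
\begin{equation}\label{LH}
x\wedge y\wedge x=x\wedge y\qquad\text{and}\qquad x\vee y\vee x=y\vee x,
\end{equation}
and \emph{right-handed} if it becomes left-handed when the order of the arguments is reversed in both operations.

\begin{lemma}\label{rules}
In a left-handed skew lattice:
\begin{itemize}
\item[(a)] $x\preceq y$ iff $x\wedge y=x$ iff $x\vee y=y$.
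\item[(b)] $x\leq y$ iff $y\wedge x=x$ iff $y\vee x=y$. In particular, $x\wedge y\leq x$ and $y\leq x\vee y$ always hold.
\item[(c)] If $y\leq z$, then $x\wedge y\leq x\wedge z$ and $y\vee x\leq z\vee x$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is \eqref{pre} simplified by \eqref{LH}. For (b), if $y\wedge x=x$, then $x\wedge y=y\wedge x\wedge y=y\wedge x=x$. Part (c) follows from (b), since $(x\wedge z)\wedge(x\wedge y)=x\wedge z\wedge y=x\wedge y$ and $(z\vee x)\vee(y\vee x)=z\vee y\vee x=z\vee x$.
\end{proof}

Write $x\Rrel y$ if $x\wedge y=y$ and $y\wedge x=x$, and $x\Lrel y$ if $x\wedge y=x$ and $y\wedge x=y$. Both relations are contained in $\DD$. By the \emph{Second Decomposition Theorem} \cite[Theorem 1.15]{Le89}, \emph{$\RR$ and $\LL$ are congruences, $\mathbf S/\RR$ is left-handed, $\mathbf S/\LL$ is right-handed, and the natural map $\mathbf S\to\mathbf S/\RR\times\mathbf S/\LL$ is an embedding}.

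An identity therefore holds in $\mathbf S$ as soon as it holds in both factors. So does an inequality, which by \eqref{po} is a pair of identities. Moreover, every condition we shall place on $\mathbf S$ is unaffected by reversing the order of arguments. \emph{It is thus enough to treat the left-handed case, provided that the hypotheses pass to the two factors.}

\begin{lemma}\label{factors}
Linear distributivity and upper symmetry each pass from $\mathbf S$ to $\mathbf S/\RR$ and $\mathbf S/\LL$.
\end{lemma}

\begin{proof}
Let $f$ be either quotient map. Its kernel lies in $\DD$, so the preimage of a totally preordered subalgebra is totally preordered. This settles linear distributivity.

Now let $\mathbf S$ be upper symmetric, and let $f(x)$ and $f(y)$ commute under $\wedge$. Put $m=x\wedge y\wedge x$ and $y'=m\vee y\vee m$. Then $f(m)\leq f(y)$, so $f(y')=f(y)$. Also $m\leq x,y'$ and $y'\Drel y$, so $x$ and $y'$ commute under $\wedge$ by \eqref{comm}. Hence they commute under $\vee$, and so do their images.
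\end{proof}

Finally, interchanging $\wedge$ and $\vee$ exchanges \eqref{MD} with \eqref{JD} and upper with lower symmetry, and it preserves both quasi-distributivity and linear distributivity.

\section{From Symmetry to Distributivity}\label{symmetric}

We begin with the only use we make of upper symmetry. The following lemma is the left-handed case of Spinks' identity $x\vee y\vee(x\wedge y)=(y\wedge x)\vee y\vee x$ for upper symmetry (see \cite[Section 5.1]{Le20}), read as an inequality. We prove it from the definition.

\begin{lemma}\label{upper}
A left-handed, upper symmetric skew lattice satisfies $u\vee(z\wedge u)\leq u\vee z$.
\end{lemma}

\begin{proof}
Put $m=z\wedge u$ and $w=u\vee m$. Then $m\leq z,w$ and $w\Drel u$, so $z$ and $w$ commute under $\wedge$ by \eqref{comm}, and hence under $\vee$. Therefore $w\leq z\vee w=w\vee z=u\vee m\vee z=u\vee z$.
\end{proof}

\begin{proposition}\label{key}
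An upper symmetric, linearly distributive skew lattice satisfies \eqref{DI}.
\end{proposition}

\begin{proof}
By Lemma \ref{factors} we may assume left-handedness, so that \eqref{DI} reads
\begin{equation}\label{DIL}
(x\wedge y)\vee(x\wedge z)\leq x\wedge(y\vee z).
\end{equation}
Put $u=y\wedge x$, $m=z\wedge u$ and $w=u\vee m$. Since $x\succeq u\succeq m$, linear distributivity gives
\[
x\wedge w=(x\wedge u)\vee(x\wedge m)=_{\eqref{LH}}(x\wedge y)\vee(x\wedge m).
\]
From $m\leq z$ we get $x\wedge m\leq x\wedge z$, and so
\begin{equation}\label{swap}
(x\wedge w)\vee(x\wedge z)=(x\wedge y)\vee(x\wedge z).
\end{equation}
Next, Lemma \ref{upper} and $u\leq y$ give $w\leq u\vee z\leq y\vee z$. Also $z\leq y\vee z$. By Lemma \ref{rules}(c), both $x\wedge w$ and $x\wedge z$ lie below $x\wedge(y\vee z)$. By \eqref{bounds} so does their join \eqref{swap}, which proves \eqref{DIL}.
\end{proof}

The elements in this proof are arranged as follows, with dotted lines for $\leq$ and a full line for $\DD$.

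\begin{center}
\begin{tikzpicture}[scale=.85]
\node (top) at (0,3){$y\vee z$};
\node (j) at (0,2){$u\vee z$};
\node (w) at (-1,1){$w$};
\node (z) at (1,1){$z$};
\node (m) at (0,0){$m$};
\node (u) at (-2.5,1){$u$};
\node (y) at (-2.5,2){$y$};
\draw[dotted,thick] (top)--(j)--(w)--(m)--(z)--(j);
\draw[dotted,thick] (y)--(u);
\draw (u)--(w);
\end{tikzpicture}
\end{center}

For the converse direction we must know that \eqref{MD} alone implies linear distributivity. This special case of Spinks' Theorem has a direct proof. The device of meeting with a larger element and then expanding also occurs in the proof of the general case; see \cite[Theorem 5.2.3]{Le20}.

\begin{lemma}\label{chain}
A totally preordered skew lattice that satisfies \eqref{MD} also satisfies \eqref{JD}.
\end{lemma}

\begin{proof}
Both hypotheses pass to homomorphic images, so we may assume left-handedness. We are then given $x\wedge(y\vee z)=(x\wedge y)\vee(x\wedge z)$ and must show $(y\wedge z)\vee x=(y\vee x)\wedge(z\vee x)$.

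If $y\preceq x$, both sides equal $x$ by Lemma \ref{rules}(a). If $x\preceq y$, put $p=y\vee x$. Then $p\Drel y$, so $p\wedge y=p$. Also $(y\wedge z)\vee x\leq p$ by Lemma \ref{rules}(c). Hence
\[
(y\wedge z)\vee x=p\wedge((y\wedge z)\vee x)=(p\wedge y\wedge z)\vee(p\wedge x)=(p\wedge z)\vee(p\wedge x)=p\wedge(z\vee x).\qedhere
\]
\end{proof}

\begin{theorem}[Kinyon, Leech and Pita Costa]\label{main}
Let $\mathbf S$ be a skew lattice.
\begin{itemize}
\item[(i)] If $\mathbf S$ is upper symmetric, then it is $\wedge$-distributive if and only if it is quasi-distributive and linearly distributive.
\item[(ii)] If $\mathbf S$ is lower symmetric, then it is $\vee$-distributive if and only if it is quasi-distributive and linearly distributive.
\item[(iii)] If $\mathbf S$ is symmetric, then it is distributive if and only if it is quasi-distributive and linearly distributive.
\end{itemize}
\end{theorem}

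\begin{proof}
If $\mathbf S$ satisfies \eqref{MD}, then so does the lattice $\mathbf S/\DD$, and $\mathbf S$ is linearly distributive by Lemma \ref{chain}. Conversely, upper symmetry and linear distributivity give \eqref{DI} by Proposition \ref{key}. When $\mathbf S/\DD$ is distributive, the two sides of \eqref{DI} are $\DD$-related, and hence equal by \eqref{anti}. This proves (i). Part (ii) is its dual, and (iii) follows from (i) and (ii).
\end{proof}

The final step, from comparable and $\DD$-related to equal, is the one used for \cite[Lemma 5.5]{KLP}, whose proof also contains the inequality $(y\wedge x)\vee z\leq y\vee z$. What shortens the argument is the choice of $w$, which allows that step to be applied to the distributive law itself.

Since the first sentence of the proof makes no use of symmetry, combining it with (ii) gives Spinks' Theorem in its one-sided form \cite[Theorem 5.2.3]{Le20}.

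\begin{corollary}[Spinks \cite{Sp00}, Cvetko-Vah \cite{Ka06}]
Under lower symmetry, \eqref{MD} implies \eqref{JD}. Dually, under upper symmetry, \eqref{JD} implies \eqref{MD}.
\end{corollary}

\section{Distributivity without Symmetry}\label{without}

By \eqref{anti}, \emph{a skew lattice is $\wedge$-distributive if and only if it is quasi-distributive and satisfies \eqref{DI}}. What else, besides upper symmetry, takes us from linear distributivity to \eqref{DI}? We give two answers. Both use the next lemma, whose statement and proof come from \cite[Theorem 3.6]{KLP}.

\begin{lemma}\label{ideal}
In a left-handed, linearly distributive skew lattice, $x\wedge(y\vee z)=(x\wedge y)\vee(x\wedge z)$ whenever $y,z\preceq x$.
\end{lemma}

\begin{proof}
Put $p=x\wedge(y\vee z)$ and $q=x\wedge(z\vee y)$. Since $y\vee z=(z\vee y)\vee z$ and $x\succeq z\vee y\succeq z$, we have $p=q\vee(x\wedge z)$. Likewise $q=p\vee(x\wedge y)$. Thus $p=p\vee r$, where $r=(x\wedge y)\vee(x\wedge z)$. But $p\Drel y\vee z\Drel r$, so $p\vee r=r$.
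\end{proof}

The first answer is the identity introduced in \cite{KLP},
\begin{equation}\label{E}
x\wedge\bigl((y\wedge x\wedge y)\vee z\vee y\vee z\vee(y\wedge x\wedge y)\bigr)\wedge x=x\wedge(y\vee z\vee y)\wedge x.
\end{equation}
The second and third assertions below recover \cite[Theorem 5.6]{KLP}.

\begin{theorem}\label{general}
A skew lattice satisfies \eqref{DI} if and only if it is linearly distributive and satisfies \eqref{E}. Consequently, it is $\wedge$-distributive if and only if it is quasi-distributive, linearly distributive and satisfies \eqref{E}. The dual statement characterizes $\vee$-distributivity, and the two together characterize distributivity.
\end{theorem}

\begin{proof}
Only the first assertion needs proof. On a totally preordered subalgebra, the two sides of \eqref{DI} are $\DD$-related. So \eqref{DI} implies linear distributivity, by \eqref{anti} and Lemma \ref{chain}. It remains to show that \eqref{DI} and \eqref{E} are equivalent in a linearly distributive skew lattice, which we may take to be left-handed. With $q=y\vee z\vee(y\wedge x)$, identity \eqref{E} then reads $x\wedge q=x\wedge(z\vee y)$.

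Assume \eqref{E}. By Lemma \ref{rules}, $(z\wedge x)\vee(y\wedge x)\leq z\vee(y\wedge x)\leq q$. Hence Lemma \ref{ideal} gives
\[
(x\wedge z)\vee(x\wedge y)=x\wedge\bigl((z\wedge x)\vee(y\wedge x)\bigr)\leq x\wedge q=x\wedge(z\vee y).
\]

Assume \eqref{DI}. From $y\wedge x\leq q$ we get $x\wedge y\leq x\wedge q$. Also $q\vee y=y\vee z\vee y=z\vee y$. Thus
\[
x\wedge q=(x\wedge q)\vee(x\wedge y)\leq x\wedge(q\vee y)=x\wedge(z\vee y).
\]
As $q\Drel z\vee y$, equality holds by \eqref{anti}.
\end{proof}

For the second answer, call a skew lattice \emph{simply cancellative} if
\begin{equation}\label{SC}
a\vee c\vee a=b\vee c\vee b\ \text{ and }\ a\wedge c\wedge a=b\wedge c\wedge b\quad\text{imply}\quad a=b.
\end{equation}
Every such skew lattice is quasi-distributive (see \cite{CKLS} or \cite[Section 5.3]{Le20}).

\begin{theorem}[\cite{KLP}, Theorem 5.9]\label{simple}
For simply cancellative skew lattices, linear distributivity is equivalent to distributivity.
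\end{theorem}

\begin{proof}
Let $\mathbf S$ be simply cancellative and linearly distributive. Since $\mathbf S$ is quasi-distributive and the hypotheses are self-dual, it suffices to prove \eqref{DI}.

We first check that \eqref{SC} passes to $\mathbf S/\RR$; the case of $\mathbf S/\LL$ is the same. If the premises of \eqref{SC} hold modulo $\RR$, then $a\Drel b$ by cancellation in the distributive lattice $\mathbf S/\DD$. Put $b'=b\wedge a$, so that $b\Rrel b'\Lrel a$. With $b'$ in place of $b$, the premises hold modulo both $\RR$ and $\LL$, and hence in $\mathbf S$. Thus $a=b'\Rrel b$.

So let $\mathbf S$ be left-handed. We prove \eqref{DIL} after two reductions. Replacing $y$ by $y\wedge x$ preserves the left side and can only lower the right side, so we may assume $y\preceq x$. Next put $t=z\vee x$, so that $x\wedge t=x$ and $y,z\preceq t$. By Lemma \ref{ideal}, replacing $y$ and $z$ by the $\DD$-related elements $t\wedge y$ and $t\wedge z$ changes neither side. We may therefore assume that $y\preceq x$ and that $x,y,z\leq t$ for some $t\Drel x\vee z$.

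Put $m=z\wedge x$, $w=y\vee m$, $j=z\vee w$ and $z'=j\wedge z$. All four lie below $t$, and $z'\Drel z$. By \eqref{bounds} and \eqref{anti}, $x\vee z'=t=x\vee z$. Since $m\leq w\leq j$, we also have $z'\wedge x=j\wedge m=m=z\wedge x$. In view of \eqref{LH}, these are the premises of \eqref{SC} for $a=z'$, $b=z$ and $c=x$. Hence $z=z'\leq j$.

Now $w\vee z\leq j$ by \eqref{bounds}, and \eqref{anti} gives $j=w\vee z=y\vee m\vee z=y\vee z$. Thus $w\leq y\vee z$, and Lemma \ref{ideal} yields
\[
(x\wedge y)\vee(x\wedge z)=(x\wedge y)\vee(x\wedge m)=x\wedge w\leq x\wedge(y\vee z).\qedhere
\]
\end{proof}

\end{document}
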